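\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\bs}{\setminus}
\newcommand{\oD}{\overline D}
\newcommand{\tX}{\widetilde X}
\newcommand{\sF}{\mathscr F}
\newcommand{\sU}{\mathscr U}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\emph{Step #1}:}

\begin{document}

\title[Prescribing Gleason parts]{Prescribing the Gleason parts\\ of a polynomial hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

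\begin{abstract}
We show that every $\sigma$-compact subspace of $\R^m$, $m\geq 2$, occurs as a Gleason part in a polynomial hull in $\C^m$ that contains no analytic discs and no other nontrivial parts. This answers a question of Izzo and Papathanasiou, who realized the locally compact subspaces in $\C^{2m+2}$. The dimension $m$ is best possible. For $\sigma$-compact metrizable spaces of topological dimension $d\geq1$, the best possible dimension is $d+1$. We also determine which subsets of $\C^N$, $N\geq 2$, are Gleason parts for some $P(K)$, and which partitions of a compact subset of $\R^N$ are induced by Gleason parts. In particular, there is a nontrivial polynomial hull in $\C^2$ with no nontrivial Gleason parts.
\end{abstract}

\maketitle

\section{Introduction}

When the polynomial hull $\h K$ of a compact set $K$ is larger than $K$, the simplest explanation would be the maximum principle on some analytic disc. Andrew Gleason~\cite{Gleason} divided the maximal ideal space of a uniform algebra into \emph{parts} as a first step toward finding such discs. It turned out that they need not exist. Gabriel Stolzenberg~\cite{Stol} constructed a nontrivial hull without them, and John Garnett~\cite{Garnett} proved that $\sigma$-compactness and complete regularity are the only restrictions on the topology of a part. Alexander Izzo and Dimitris Papathanasiou~\cite{IP} showed that Garnett's theorem survives when analytic discs are excluded from the entire maximal ideal space, and they established a metrizable version as well. For polynomial hulls they obtained the following result.

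\begin{theorem}\cite[Theorem~1.4]{IP}\label{T:IP}
Each locally compact subspace $X$ of $\R^m$ is homeomorphic to a Gleason part $P\subset\h K\bs K$ for $P(K)$, where $K$ is a compact set in $\C^{2m+2}$ whose hull contains no analytic discs. Given a compactification $\tX\subset \R^m$ of $X$, one can arrange that $P(K)|P$ be isometrically isomorphic to $C(\tX)$.
\end{theorem}

Parts in polynomial hulls are always $\sigma$-compact, but they need not be locally compact. It is left open in \cite{IP} whether every $\sigma$-compact subspace of a Euclidean space occurs. The main purpose of this paper is to show that it does, and to find the smallest dimension in which this is true.

Our method also settles two finer questions. The first is which \emph{subsets} of $\C^N$ are parts, as opposed to which spaces are homeomorphic to parts. The second is whether one can prescribe all the parts in a hull, rather than just one. Our main results are the following. All the spaces $X$ and sets $E$ in them are assumed to be nonempty.

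\begin{theorem}\label{T:1}
Let $X$ be a $\sigma$-compact subspace of $\R^m$, and let $N=\max\{m,2\}$. Then there is a compact set $K\subset\C^N$ such that
\begin{enumerate}
\item[(i)] $P(K)$ has a Gleason part $P\subset \h K\bs K$ homeomorphic to $X$,
\item[(ii)] every point of $\h K\bs P$ is a one-point Gleason part, and
\item[(iii)] $P(K)$ has no nonzero bounded point derivations, and hence $\h K$ contains no analytic discs.
\end{enumerate}
Given a compactification $\tX\subset\R^m$ of $X$, one can arrange that $P(K)|P$ be isometrically isomorphic to $C(\tX)$.
\end{theorem}

\begin{theorem}\label{T:2}
Let $X$ be a $\sigma$-compact metrizable space of finite topological dimension $d$, and let $N=\max\{d+1,2\}$. Then there is a compact set $K\subset\C^N$ satisfying {\rm(i)--(iii)} of Theorem~\ref{T:1}. Given a $d$-dimensional metrizable compactification $\tX$ of $X$, one can arrange that $P(K)|P$ be isometrically isomorphic to $C(\tX)$.
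\end{theorem}

\begin{theorem}\label{T:3}
Let $X$ be a bounded subset of $\C^N$, $N\geq2$, and let $E$ be the polynomial hull of its closure. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is a Gleason part for $P(K)$ for some compact set $K\subset\C^N$.
\item[(b)] $X$ is $\sigma$-compact, and $\mu(X)=0$ whenever $\mu$ is a representing measure on $E$ for a point of $E\bs X$.
\end{enumerate}
When these hold, $K$ can be chosen disjoint from $E$, with $P(K)|E=P(E)$ and with every point of $\h K\bs E$ a one-point part. In particular, a compact subset of $\C^N$ is a Gleason part for some $P(K)$ if and only if it is polynomially convex.
\end{theorem}

\begin{theorem}\label{T:4}
Let $E\subset\C^N$, $N\geq 2$, be a compact set with $P(E)=C(E)$, and let $R$ be an equivalence relation on $E$. There is a compact set $K\subset\C^N$ such that $E\subset\h K$ and the Gleason parts for $P(K)$ induce $R$ on $E$ if and only if $R$ is a $\sigma$-compact subset of $E\times E$.

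In that case, given a bounded connected open set $\Omega\supset E$, one can choose $K\subset\partial\Omega$ so that the Gleason parts for $P(K)$ are exactly the equivalence classes of $R$ and the points of $\h K\bs E$, so that $P(K)|E=C(E)$, and so that $P(K)$ has no nonzero bounded point derivations.
\end{theorem}

The value of $N$ in Theorems~\ref{T:1} and~\ref{T:2} is optimal for every $m$ and every $d$, even if one asks only for a part homeomorphic to $X$ (see Example~\ref{E:sharp}). Taking $E$ to be a single point in Theorem~\ref{T:4} gives the following.

\begin{corollary}\label{C:1}
There is a compact subset $K$ of the unit sphere of $\C^2$ such that $0\in\h K$, every point of $\h K$ is a one-point Gleason part, and $P(K)$ has no nonzero bounded point derivations.
\end{corollary}

Uniform algebras with a proper Shilov boundary and only one-point parts were first constructed by Brian Cole~\cite{Cole}. Cole, Swarup Ghosh, and Izzo~\cite{CGI} obtained a set in $\C^3$ whose hull is nontrivial and has only one-point parts. Izzo~\cite{Izzo3} then found a set $K\subset\C^2$ for which one point of $\h K\bs K$ is a one-point part, and he recorded as open whether all the parts can be trivial in $\C^2$. Corollary~\ref{C:1} answers this question, and Example~\ref{E:Cantor} answers the corresponding question in \cite{Izzo3} about Cantor sets in $\C^3$. In the opposite direction, hulls without analytic discs but with large parts were given by Richard Basener~\cite{Basener} and by Izzo~\cite{Izzo1}, \cite{Izzo2}. Uniform algebras having a nontrivial part but no nonzero point derivations were given by Ghosh and Izzo~\cite{GI}.

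All our results come from one construction, which combines several known ideas. As in Garnett's proof, the parts are separated by means of infinitely many functions with values in the disc. The unwanted parts are destroyed by Cole's method of square roots, applied only to functions that vanish on a fixed set, as in work of Joel Feinstein~\cite{Feinstein} and in \cite[Theorem~3.1]{IP}. To do both of these things without adding variables, we take $K$ to be a decreasing intersection of sets $\partial\Omega\cap\{|p_n|\leq1\}$ with
\[
p_{n+1}=\vp_n+s_n^2,
\]
where $\vp_n$ is a prescribed polynomial and $s_n$ is small on $E$. Nested sets of this kind appear in \cite{DuvalL}, \cite{DalesF}, and \cite{Izzo3}, and the repeated squaring goes back to John Wermer~\cite{Wermer}.

The difficulty is that each cut creates new bounded functions, and these could break up the parts we want to keep. The new ingredient, Theorem~\ref{T:cut}, shows that $s_n$ can be chosen so that, as seen from $E$, the cut has no more effect than forming the product with a disc. Its proof uses Hartogs' extension theorem and so requires $N\geq2$.

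Section~\ref{S:prelim} fixes notation. Theorem~\ref{T:cut} is proved in Section~\ref{S:cut}, and the construction is carried out in Section~\ref{S:hull}. Section~\ref{S:main} contains the proofs of Theorems~\ref{T:1}--\ref{T:4}, followed by examples.

\section{Preliminaries}\label{S:prelim}

Let $K\subset\C^N$ be compact. We write $\|f\|_K$ for the supremum of $|f|$ on $K$, and $P(K)$ for the closure of the polynomials in $C(K)$. The \emph{polynomial hull} $\h K$ consists of the points $z$ such that $|p(z)|\leq\|p\|_K$ for all polynomials $p$. It is the maximal ideal space of $P(K)$, and we regard the members of $P(K)$ as functions on $\h K$. The set $K$ is \emph{polynomially convex} if $\h K=K$; otherwise its hull is \emph{nontrivial}. The condition $P(K)=C(K)$ implies polynomial convexity, and it holds for all compact $K\subset\R^N$.

Two points of $\h K$ belong to the same \emph{Gleason part} if their distance in the dual of $P(K)$ is less than 2. A part is \emph{nontrivial} if it has at least two points. A \emph{representing measure} on a polynomially convex set $E$ for a point $y\in E$ is a Borel probability measure $\mu$ on $E$ such that $f(y)=\int f\,d\mu$ for all $f\in P(E)$. A \emph{bounded point derivation} at $x\in\h K$ is a bounded linear functional $\delta$ on $P(K)$ satisfying $\delta(fg)=f(x)\delta(g)+g(x)\delta(f)$.

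We write $D$ for the open unit disc and $\lambda$ for Lebesgue measure. An \emph{analytic disc} is an injective holomorphic map of $D$ into $\C^N$. Differentiation along an analytic disc in $\h K$ produces a nonzero bounded point derivation on $P(K)$.

The Poincar\'e distance on $D$ is
\[
\rho(a,b)=\tanh^{-1}\left|\frac{a-b}{1-\bar ab}\right|.
\]
Given a nonempty family $\sF$ of $D$-valued functions on a set, we define
\[
\rho_\sF(x,y)=\sup_{f\in\sF}\rho\bigl(f(x),f(y)\bigr)\in[0,\infty].
\]
Two special cases have their own notation. When $\sF$ is the open unit ball of $P(K)$, we write $\rho_K$. The polynomials in that ball give the same supremum, and $\rho_K$ is lower semicontinuous on $\h K\times\h K$. When $\sF$ consists of all holomorphic maps of an open set $U$ into $D$, we write $c_U$; this is the Carath\'eodory pseudodistance. It is infinite between different components of $U$. On each component it is finite and continuous, and it agrees with the pseudodistance of that component. In both cases the supremum may be restricted to functions with $f(x)=0$.

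The first of the next two lemmas is a standard description of parts; see \cite[Lemma~2.6.1]{Browder}. The second is a special case of the product property proved by Marek Jarnicki and Peter Pflug~\cite{JP}.

\begin{lemma}\label{L:part}
Points $x,y\in\h K$ belong to the same Gleason part for $P(K)$ if and only if $\rho_K(x,y)<\infty$.
\end{lemma}

\begin{lemma}\label{L:product}
If $U\subset\C^N$ is open and connected, then
\[
c_{U\times D}\bigl((x,a),(y,b)\bigr)=\max\{c_U(x,y),\rho(a,b)\}.
\]
\end{lemma}

\section{Bounded holomorphic functions on sublevel sets}\label{S:cut}

In this section we prove the theorem that controls each step of the construction.

\begin{theorem}\label{T:cut}
Let $U\subset\C^N$, $N\geq2$, be a bounded connected open set, and let $E\subset U$ be a nonempty compact polynomially convex set. Let $\vp$ be a polynomial with $\|\vp\|_E<1$, and let $\ep>0$. Then there is a polynomial $W$ with $\|W\|_E<\ep$ such that the set
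\[
U_W=\{z\in U:|\vp(z)+W(z)^2|<1\}
\]
contains $E$ and has the following property. For each holomorphic map $F:U_W\to\oD$ there is a holomorphic map $G:U\times D\to\oD$ such that
\[
|F(z)-G(z,\vp(z))|<\ep\quad\text{for all } z\in E.
\]
\end{theorem}

The polynomial $W$ will have the form $qg^m$, where $q$ vanishes on a fine grid of hyperplanes and $|g|<1$ on $E$. Where $|g|>1$, the graph of $W$ is nearly vertical above the grid, and so $W$ behaves like an additional independent variable. The set where $|g|\leq1$ can be made negligible outside a compact subset of $U$, and Hartogs' theorem removes that compact set. We prepare for this argument with three lemmas.

For a positive integer $k$, set
\[
\Lambda_k=\{a\in k^{-1}(\Z+i\Z):|a|\leq k\},\qquad q_k(z)=\prod_{a\in\Lambda_k}(z_1-a)(z_2-a),
\]
and let $V_k\subset \C^N$ be the zero set of $q_k$. Given an open set $O\subset\C^n$, $n\geq2$, a \emph{grid function of order $k$ on $O$} is a map
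\[
\{z\in O: z_1\in\Lambda_k\ \text{or}\ z_2\in\Lambda_k\}\longrightarrow\oD
\]
that is holomorphic on the intersection of $O$ with each of the hyperplanes $\{z_1=a\}$ and $\{z_2=a\}$, $a\in\Lambda_k$. We write points as $z=(z_1,z_2,z'')$.

\begin{lemma}\label{L:grid}
For infinitely many $k$, let $F_k$ be a grid function of order $k$ on $O$. Then there is a holomorphic map $F:O\to\oD$ such that, along some subsequence, $F_k(z^k)\to F(z)$ whenever $z^k$ lies in the domain of $F_k$ and $z^k\to z\in O$.
\end{lemma}

\begin{proof}
Let $[\zeta]$ denote a point of $\Lambda_k$ nearest to $\zeta$, and put
\[
F_k^1(z)=F_k([z_1],z_2,z''),\qquad F_k^2(z)=F_k(z_1,[z_2],z'').
\]
On a closed polydisc in $O$ these functions are defined for all large $k$. By the Cauchy estimates there is a constant $C$, independent of $k$, such that on the polydisc $F_k^1$ is $C$-Lipschitz in $(z_2,z'')$, the function $F_k^2$ is $C$-Lipschitz in $(z_1,z'')$, and each differs from $F_k([z_1],[z_2],z'')$ by at most $C/k$. Therefore
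\[
|F_k^1(z)-F_k^1(\tilde z)|\leq 4C\bigl(|z-\tilde z|+1/k\bigr)
\]
there. The Arzel\`a--Ascoli argument gives a subsequence along which $F_k^1$, and hence also $F_k^2$, converges locally uniformly on $O$ to a continuous function $F$. As the limit of the $F_k^1$, it is holomorphic in $(z_2,z'')$. As the limit of the $F_k^2$, it is holomorphic in $z_1$. Finally, at each point of its domain $F_k$ agrees with $F^1_k$ or with $F^2_k$.
\end{proof}

\begin{lemma}\label{L:steep}
Let $O\subset\C^N\times\C$ be open, and let $g$ be a polynomial on $\C^N$ with $|g(z)|>1$ for all $(z,u)\in O$. Fix $k$, and set $W_m=q_kg^m$. For infinitely many $m$, let $F_m$ be a holomorphic map of $\{z:(z,W_m(z))\in O\}$ into $\oD$. Then there is a grid function $\Phi$ of order $k$ on $O$ such that, along some subsequence, $F_m(z)\to\Phi(z,0)$ whenever $z\in V_k$ and $(z,0)\in O$.
\end{lemma}

\begin{proof}
Let $S$ be the complex manifold of points $(z,u)\in O$ for which exactly one of $z_1,z_2$ belongs to $\Lambda_k$. Let $e_1,e_2$ be the first two standard basis vectors of $\C^N$.

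Consider a compact set $Q\subset S$ contained in one of the hyperplanes $\{z_j=a\}$. Choose $\tau>0$ so that, for $(z,u)\in Q$ and $|t|\leq\tau$, the point $(z+te_j,u)$ lies in $O$ and $q_k(z+te_j)$ vanishes only at $t=0$. This zero is simple, and $|W_m(z+te_j)|\to\infty$ uniformly for $(z,u)\in Q$ and $|t|=\tau$. By Rouch\'e's theorem, for large $m$ the equation
\[
W_m(z+te_j)=u
\]
has exactly one root $t_m(z,u)$ with $|t|\leq\tau$. This root is simple, so it depends holomorphically on $(z,u)$. Since $\tau$ may be decreased at will, $t_m\to0$ uniformly on $Q$.

The functions $F_m(z+t_m(z,u)e_j)$ are thus defined and holomorphic on any given relatively compact open subset of $S$ once $m$ is large. We pass to a subsequence along which they converge locally uniformly on $S$. For each hyperplane $\Pi$ of the grid, the Riemann extension theorem extends the limit from $S\cap\Pi$ to a holomorphic map $\Phi^\Pi:O\cap\Pi\to\oD$. Because $t_m(z,0)=0$, we have $F_m(z)\to\Phi^\Pi(z,0)$ when $(z,0)\in S\cap\Pi$. By Vitali's theorem the same holds whenever $(z,0)\in O\cap\Pi$.

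It remains to show that the functions $\Phi^1$ and $\Phi^2$ attached to two hyperplanes $\{z_1=a\}$ and $\{z_2=b\}$ agree at each point $(a,b,z'',u)\in O$. By continuity we may assume that $u\neq0$. We fix $z''$ and $u$ and suppress them from the notation. Put $\alpha=\Phi^1(a,b)$ and $\beta=\Phi^2(a,b)$, and suppose that $\eta=|\alpha-\beta|/3$ is positive. Choose a closed bidisc
\[
\Delta=\{|z_1-a|\leq r,\ |z_2-b|\leq r\}
\]
so small that it lies in the corresponding slice of $O$, that it meets the grid only where $z_1=a$ or $z_2=b$, and that $|\Phi^1-\alpha|<\eta$ and $|\Phi^2-\beta|<\eta$ on these two discs respectively. Set
\begin{gather*}
C_m=\{z\in\Delta:W_m(z)=u\},\\
A_m=C_m\cap\{|z_2-b|\geq r/2\},\qquad B_m=C_m\cap\{|z_1-a|\geq r/2\}.
\end{gather*}
The function $F_m$ is holomorphic near $C_m$. Apply the argument above with $\tau=r$ to the annulus $\{z_1=a,\ r/2\leq|z_2-b|\leq r\}$. It shows that, for large $m$, the set $A_m$ is the graph of $t_m$ over this annulus and $|F_m-\alpha|<\eta$ on $A_m$. Likewise $|F_m-\beta|<\eta$ on $B_m$. Fix such an $m$.

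The closed discs of radius $\eta$ about $\alpha$ and $\beta$ are disjoint, so their union is polynomially convex. Since $C_m\cap\partial\Delta\subset A_m\cup B_m$, the maximum principle on the curve $C_m$ shows that $F_m(C_m)$ lies in this union. Hence
\[
C'=\{z\in C_m:|F_m(z)-\alpha|\leq\eta\}
\]
is open and closed in $C_m$. It contains $A_m$ and misses $B_m$, so $|z_2-b|=r$ on $C'\cap\partial\Delta$. Because $u\neq0$, the function $1/(z_2-b)$ is holomorphic near $C_m$. The maximum principle on $C'$ now gives $|z_2-b|\geq r$ throughout $C'$. This is impossible, since $A_m$ contains points with $|z_2-b|=r/2$. Thus $\alpha=\beta$.
\end{proof}

\begin{lemma}\label{L:thin}
Let $E\subset U_0\subset U\subset\C^N$, where $E$ is compact and polynomially convex and $U_0$ and $U$ are bounded open sets. Then there are a compact polynomially convex set $H$ with $E\subset H\subset U_0$ and polynomials $g_\nu$ with $\|g_\nu\|_E\to0$ such that the sets $T_\nu=\{z\in U\bs H:|g_\nu(z)|\leq2\}$ satisfy
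\[
\lambda(T_\nu)\to0\quad\text{and}\quad\int_{T_\nu}\left|\frac{\partial g_\nu}{\partial z_j}\right|d\lambda\to0\qquad(j=1,\dots,N).
\]
\end{lemma}

\begin{proof}
Since $E$ is polynomially convex, there are polynomials $h_1,\dots,h_r$ with $\|h_i\|_E<1$ such that $H=\{z:|h_i(z)|\leq2\text{ for all }i\}$ is a compact subset of $U_0$. For $c\in D^r$, put $g_{\nu,c}=\sum_i c_ih_i^\nu$.

If $z\notin H$, then $|h_i(z)|>2$ for some $i$. When the other coordinates of $c$ are fixed, the condition $|g_{\nu,c}(z)|\leq2$ confines $c_i$ to a disc of radius less than $2^{1-\nu}$. Thus the condition holds for a proportion of at most $4^{1-\nu}$ of the points $c\in D^r$. By Fubini's theorem, we can choose $c$, depending on $\nu$, so that $g_\nu=g_{\nu,c}$ satisfies $\lambda(T_\nu)\leq4^{1-\nu}\lambda(U)$. Clearly $\|g_\nu\|_E\to0$.

A nonconstant polynomial $g$ in one variable takes each value at most $\deg g$ times, so $\int_{\{|g|\leq2\}}|g'|^2\,d\lambda\leq4\pi\deg g$. Applying this on the lines parallel to the $z_j$-axis gives $\int_{T_\nu}|\partial g_\nu/\partial z_j|^2\,d\lambda=O(\nu)$. The Cauchy--Schwarz inequality completes the proof.
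\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cut}]
Let $\sZ$ be the set of functions $f\in C(E)$ such that
\[
\max_{z\in E}|f(z)-G(z,\vp(z))|\geq\ep\quad\text{for every holomorphic } G:U\times D\to\oD.
\]
This is a closed subset of $C(E)$. Assume that the theorem is false. Then for every polynomial $W$ with $\|W\|_E$ sufficiently small there is a holomorphic map $F:U_W\to\oD$ with $F|E\in\sZ$. In keeping with our notation, $U_0=\{z\in U:|\vp(z)|<1\}$.

\step1 Let $g$ be a polynomial with $\|g\|_E<1$, and set $U^g=\{z\in U:|g(z)|>1\}$. We show that there are holomorphic maps $f:U_0\to\oD$ and $G:U^g\times D\to\oD$ such that
\begin{equation}\label{pair}
f|E\in\sZ\qquad\text{and}\qquad G(z,\vp(z))=f(z)\ \text{ for } z\in U_0\cap U^g.
\end{equation}

Choose an open neighborhood $Y$ of $E$ that is relatively compact in $U_0\cap\{|g|<1\}$, and set
\[
O=\{(z,u)\in U^g\times\C:|\vp(z)+u^2|<1\}.
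\]
Fix $k$. The polynomials $W_m=q_kg^m$ tend to zero uniformly on $Y$. So for large $m$ we have $Y\subset U_{W_m}$, and there is a holomorphic map $F_m:U_{W_m}\to\oD$ with $F_m|E\in\sZ$. The set $U_{W_m}$ also contains $U_0\cap V_k$ and $\{z:(z,W_m(z))\in O\}$.

We pass to a subsequence in $m$, using Montel's theorem on $Y$ and on each hyperplane of $V_k$, and using Lemma~\ref{L:steep} on $O$. In the limit we obtain a holomorphic map $h_k:Y\to\oD$, a grid function $f_k$ of order $k$ on $U_0$, and a grid function $\Phi_k$ of order $k$ on $O$. They satisfy
\[
h_k|E\in\sZ,\qquad h_k=f_k\text{ on }Y\cap V_k,\qquad \Phi_k(\cdot,0)=f_k\text{ on }U_0\cap U^g\cap V_k.
\]

Now let $k\to\infty$ along a subsequence, applying Montel's theorem to the $h_k$ and Lemma~\ref{L:grid} to the $f_k$ and the $\Phi_k$. We obtain holomorphic maps $h$, $f$, and $\Phi$ into $\oD$, defined on $Y$, $U_0$, and $O$ respectively. Every point of $\C^N$ is the limit of a sequence of points $z^k\in V_k$. Hence $f=h$ on $Y$, so that $f|E\in\sZ$, and $\Phi(\cdot,0)=f$ on $U_0\cap U^g$. For $(z,w)\in U^g\times D$ define
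\[
G(z,w)=\tfrac12\bigl(\Phi(z,u)+\Phi(z,-u)\bigr),\qquad\text{where } u^2=w-\vp(z).
\]
This function is continuous, and it is holomorphic where $w\neq\vp(z)$. It is therefore holomorphic, and \eqref{pair} holds.

\step2 Let $H$, $g_\nu$, and $T_\nu$ be as in Lemma~\ref{L:thin}. We show that there are holomorphic maps $f:U_0\to\oD$ and $G:(U\bs H)\times D\to\oD$ such that
\begin{equation}\label{pair2}
f|E\in\sZ\qquad\text{and}\qquad G(z,\vp(z))=f(z)\ \text{ for } z\in U_0\bs H.
\end{equation}

For large $\nu$, let $f_\nu$ and $G_\nu$ be given by Step~1 with $g=g_\nu$. Fix a smooth function $\chi:\C\to[0,1]$ that vanishes near $\oD$ and equals 1 on $\{|\zeta|\geq2\}$. Define
\[
\Psi_\nu(z,w)=\chi(g_\nu(z))\,G_\nu(z,w),
\]
with the value 0 where $|g_\nu(z)|\leq1$. This is a smooth function on $(U\bs H)\times D$, bounded by 1 and holomorphic in $w$. The derivative $\partial\Psi_\nu/\partial\bar z_j$ vanishes for $z\notin T_\nu$, and it is bounded by a fixed multiple of $|\partial g_\nu/\partial z_j|$. So it tends to zero in $L^1$.

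Pass to a subsequence along which $f_\nu\to f$ locally uniformly on $U_0$ and $\Psi_\nu\to G$ in the weak-$*$ topology of $L^\infty((U\bs H)\times D)$. Then $f|E\in\sZ$. The function $G$ satisfies the Cauchy--Riemann equations in the sense of distributions, so it is represented by a holomorphic map into $\oD$. For $z\in U_0\bs H$, equation \eqref{pair} and the Bergman reproducing formula give
\[
\chi(g_\nu(z))f_\nu(z)=\Psi_\nu(z,\vp(z))=\frac1\pi\int_D\frac{\Psi_\nu(z,w)}{(1-\vp(z)\bar w)^2}\,d\lambda(w).
\]
Integrate against a test function on $U_0\bs H$, and let $\nu\to\infty$. Since $\lambda(T_\nu)\to0$, we obtain \eqref{pair2}.

\step3 We extend $G$ across $H$. The set $\C^N\bs H$ is connected because $H$ is polynomially convex. The connected open sets $U$ and $\C^N\bs H$ cover $\C^N$, so their intersection $U\bs H$ is connected by the Mayer--Vietoris sequence.

By Hartogs' theorem, each Taylor coefficient of $G$ in the variable $w$ extends holomorphically to $U$. By the maximum principle, the extensions are still bounded by 1. Thus $G$ extends holomorphically to $U\times D$, and another application of the maximum principle in $z$ gives $|G|\leq1$. The holomorphic function $f(z)-G(z,\vp(z))$ on $U_0$ vanishes off the compact set $H$, so it vanishes identically. This contradicts $f|E\in\sZ$.
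\end{proof}

\section{Polynomial hulls with prescribed Gleason parts}\label{S:hull}

In this section we construct the hulls. The only property of $\partial\Omega$ that we need is the following condition on a compact set $\Sigma\subset\C^N$:
\begin{equation}\label{star}
\begin{gathered}
\text{for each polynomial $p$, each point $z\in\Omega$ lies in the}\\
\text{polynomial hull of $\Sigma\cap\{p=p(z)\}$.}
\end{gathered}
\end{equation}
When $N\geq2$ and $\Omega$ is a bounded open set, $\Sigma=\partial\Omega$ satisfies \eqref{star} by the maximum principle on the variety $\{p=p(z)\}$. We allow other sets $\Sigma$ for the sake of Example~\ref{E:Cantor}.

\begin{theorem}\label{T:hull}
Let $\Omega\subset\C^N$, $N\geq2$, be a bounded connected open set, and let $\Sigma$ be a compact set satisfying \eqref{star}. Let $E\subset\Omega$ be a nonempty compact polynomially convex set, and let $\sF$ be a nonempty subset of the open unit ball of $P(E)$. Then there is a compact set $K\subset\Sigma$ with $E\subset\h K$ such that
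\begin{enumerate}
\item[(i)] $\rho_\sF\leq\rho_K\leq\rho_\sF+C$ on $E\times E$ for some constant $C$,
\item[(ii)] each $f\in P(E)$ extends to a function in $P(K)$ of norm at most $3\|f\|_E$,
\item[(iii)] the ideal $I=\{f\in P(K):f|E=0\}$ has $E$ as its zero set in $\h K$, and $\{h^2:h\in I\}$ is dense in $I$,
\item[(iv)] every point of $\h K\bs E$ is a one-point Gleason part, and
\item[(v)] if $P(E)=C(E)$, then $P(K)$ has no nonzero bounded point derivations.
\end{enumerate}
\end{theorem}

By (i), (iv), and Lemma~\ref{L:part}, the Gleason parts for $P(K)$ are the points of $\h K\bs E$ together with the equivalence classes of the relation $\rho_\sF(x,y)<\infty$ on $E$. Conversely, for any compact set $K$ with $E\subset\h K$, the Gleason relation on $E$ has this form: take $\sF$ to be the restriction to $E$ of the open unit ball of $P(K)$. So the theorem produces every partition of $E$ that can be induced by Gleason parts.

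\begin{proof}[Proof of Theorem~\ref{T:hull}]\hfil

\step1 We choose the polynomials $\vp_n$.

Adjoining the zero function to $\sF$ does not change $\rho_\sF$, so we assume that $0\in\sF$. Consider the polynomials $\psi$ with coefficients in $\Q+i\Q$ such that $\|\psi\|_E<1$ and
\[
\max_{z\in E}\rho(\psi(z),f(z))<1\quad\text{for some } f\in\sF.
\]
List them in a sequence $(\vp_n)$ in which each appears infinitely often. Then
\begin{equation}\label{list}
\rho(\vp_n(x),\vp_n(y))\leq\rho_\sF(x,y)+2\qquad(x,y\in E).
\end{equation}
Each member of $\sF$ is the uniform limit on $E$ of a subsequence of $(\vp_n)$. Since $\rho(0,1/2)<1$, the same is true of each $f\in P(E)$ with $\|f\|_E\leq1/2$. Moreover, the list contains every $\psi$ with coefficients in $\Q+i\Q$ and $\|\psi\|_E\leq1/2$.

\step2 Put $p_1=0$. We construct polynomials $s_n$ so that, with
\[
p_{n+1}=\vp_n+s_n^2\qquad\text{and}\qquad\Omega_n=\Omega\cap\{|p_n|<1\},
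\]
the following hold for every $n$:
\begin{enumerate}
\item[(a)] $\|s_n\|_E<1/n$ and $\|p_{n+1}\|_E<1$,
\item[(b)] $|p_n|<1$ on $\Sigma\cap\{|p_{n+1}|\leq1\}$,
\item[(c)] $c_{\Omega_{n+1}}(x,y)\leq M_n(x,y)+2^{-n}$ for $x,y\in E$, where
\[
M_n(x,y)=\max\bigl\{c_{\Omega_n}(x,y),\,\rho(\vp_n(x),\vp_n(y))\bigr\}.
\]
\end{enumerate}

Suppose that $p_n$ has been defined. The function $c_{\Omega_n}$ is bounded on $E\times E$. For $n=1$ this is because $\Omega$ is connected, and for $n>1$ it follows inductively from (c). Hence $E$ lies in a single component $U$ of $\Omega_n$, and $M_n$ is bounded. Choose $0<\ep<1/(2n)$ so small that
\begin{equation}\label{eps}
\tanh\bigl(M_n+\tanh^{-1}(2\ep)\bigr)+2\ep\leq\tanh(M_n+2^{-n})\quad\text{on }E\times E.
\end{equation}
Let $W$ and $U_W$ be given by Theorem~\ref{T:cut} for $U$, $E$, $\vp_n$, and $\ep$. Consider the polynomials
\[
\sigma_j=W+\bigl((1+1/j)\,p_n\bigr)^{j^2}.
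\]
As $j\to\infty$, they converge to $W$ locally uniformly on $\{|p_n|<1\}$, while $|\sigma_j|\to\infty$ uniformly on $\Sigma\cap\{|p_n|\geq1\}$. So (a) and (b) hold with $s_n=\sigma_j$ for all large $j$.

Each compact subset of $U_W$ is contained in $\Omega^j=\Omega\cap\{|\vp_n+\sigma_j^2|<1\}$ for all large $j$. It follows that, for all large $j$, every holomorphic map $\Omega^j\to\oD$ is within $\ep$ on $E$ of a holomorphic map $U_W\to\oD$. Indeed, a sequence of counterexamples would have a subsequence converging locally uniformly on $U_W$, by Montel's theorem. Fix $j$ large enough for all these requirements, and set $s_n=\sigma_j$.

To verify (c), let $x,y\in E$, and let $F:\Omega_{n+1}\to D$ be holomorphic with $F(x)=0$. By the choice of $j$ and $W$, there is a holomorphic map $G:U\times D\to\oD$ with $|F(z)-G(z,\vp_n(z))|<2\ep$ on $E$. In particular $|G(x,\vp_n(x))|<2\ep<1$, so $G$ maps into $D$. Lemma~\ref{L:product} gives
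\[
\rho\bigl(0,G(y,\vp_n(y))\bigr)\leq\tanh^{-1}(2\ep)+M_n(x,y).
\]
Hence $|F(y)|\leq\tanh(M_n(x,y)+2^{-n})$ by \eqref{eps}. This proves (c).

\step3 We define $K$ and prove (i).

Set $K_n=\Sigma\cap\{|p_n|\leq1\}$ and $K=\bigcap_nK_n$. The compact sets $K_n$ decrease by (b), and $E\subset\Omega_n\subset\h{K_n}$ by (a) and \eqref{star}. In particular $K$ is nonempty. A polynomial $p$ with $\|p\|_K<1$ satisfies $\|p\|_{K_n}<1$ for some $n$, and it therefore maps $\Omega_n$ into $D$. This shows that $E\subset\h K$. Together with (c) and \eqref{list}, it also shows that
\[
\rho_K\leq\sup_nc_{\Omega_n}\leq\max\{c_\Omega,\rho_\sF+2\}+1\quad\text{on }E\times E.
\]
Since $c_\Omega$ is bounded on $E\times E$, this is the upper bound in (i).

By (a) and (b),
\begin{equation}\label{approx}
\|p_{n+1}\|_K<1\qquad\text{and}\qquad\|p_{n+1}-\vp_n\|_E\to0.
\end{equation}
So each member of $\sF$ is a uniform limit on $E$ of polynomials in the open unit ball of $P(K)$. This gives the lower bound.

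\step4 We prove (ii). By Step~1 and \eqref{approx}, each $f\in P(E)$ with $\|f\|_E\leq1/2$ is a uniform limit on $E$ of polynomials in the unit ball of $P(K)$. Hence for every $f\in P(E)$ there is a polynomial $p$ with
\[
\|p\|_K\leq2\|f\|_E\qquad\text{and}\qquad\|f-p\|_E\leq\tfrac13\|f\|_E.
\]
Apply this to $f-p$, continue in the same way, and sum the resulting series.

\step5 We prove (iii). Given $x\in\h K\bs E$, choose a polynomial $p$ with $p(x)=1$ and $\|p\|_E<1/3$. By (ii), there is $f\in P(K)$ with $f=p$ on $E$ and $\|f\|_K<1$. Then $p-f$ belongs to $I$ and does not vanish at $x$.

Now let $f\in I$, and let $\ep>0$ be rational. Choose a polynomial $\psi$ with coefficients in $\Q+i\Q$ such that $\|f-\psi\|_K<\ep$. Then $\|\psi\|_E<\ep$, so $\vp_n=-\psi/(2\ep)$ for infinitely many $n$. For these $n$, put $h_n=\sqrt{2\ep}\,s_n$. We have $h_n^2-\psi=2\ep p_{n+1}$, and so
\[
\|h_n^2-f\|_K<3\ep.
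\]
In particular the $h_n$ are uniformly bounded on $K$, and they tend to zero uniformly on $E$ by (a). By (ii) there are functions $\tilde h_n\in I$ with $\|\tilde h_n-h_n\|_K\to0$. Then $\|\tilde h_n^2-f\|_K<4\ep$ for large $n$.

\step6 We deduce (iv) and (v) from (iii) by Cole's argument (compare \cite[Lemma~1.1]{Cole} and \cite[Lemma~3.2]{IP}).

Let $x\in\h K\bs E$, and let $y$ be another point of $\h K$. Choose $f\in I$ with $\|f\|_K<1$, $f(x)\neq0$, and $f(y)=0$. By repeated use of (iii), for each $n$ the function $f$ is a limit of $2^n$-th powers of members of $I$. Their roots eventually lie in the open unit ball, tend to 0 at $y$, and have modulus tending to $|f(x)|^{2^{-n}}$ at $x$. Thus $\tanh\rho_K(x,y)\geq|f(x)|^{2^{-n}}$ for every $n$, and so $\rho_K(x,y)=\infty$. This proves (iv).

Let $\delta$ be a bounded point derivation at a point $x\in\h K$, and let $f\in I$ vanish at $x$. Write $f=\lim h_j^2$ with $h_j\in I$. The $h_j$ are bounded and $h_j(x)\to0$, so
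\[
\delta(f)=\lim 2h_j(x)\delta(h_j)=0.
\]
If $x\notin E$, choose $g\in I$ with $g(x)=1$. Then $\delta(f)=\delta(gf)=0$ for every $f\in P(K)$ vanishing at $x$, and hence $\delta=0$. If $x\in E$, then $\delta$ annihilates $I$, so by (ii) it induces a bounded point derivation on $P(E)$. When $P(E)=C(E)$, this forces $\delta=0$.
\end{proof}

\section{Which sets and partitions occur}\label{S:main}

In this section we prove Theorems~\ref{T:1}--\ref{T:4} by choosing suitable families $\sF$ in Theorem~\ref{T:hull}. The first lemma we need is a continuous version of Christian Rosendal's theorem~\cite{Rosendal} that $\sigma$-compact equivalence relations reduce to the relation of bounded difference on sequences of real numbers.

\begin{lemma}\label{L:relation}
Let $E$ be a compact metrizable space, and let $R\subset E\times E$ be a $\sigma$-compact equivalence relation. Then there is a nonempty family $\sU$ of real-valued continuous functions on $E$ such that $(x,y)\in R$ if and only if $\sup_{u\in\sU}|u(x)-u(y)|<\infty$.
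\end{lemma}

\begin{proof}
Write $R$ as the union of compact symmetric sets $R_1\subset R_2\subset\cdots$, each containing the diagonal. Let $\sU$ consist of the real-valued continuous functions $u$ such that, for every $k$, we have $|u(x)-u(y)|\leq k+1$ whenever $(x,y)\in R_k$. Given $(a,b)\notin R$ and a positive integer $n$, it suffices to find $u\in\sU$ with $u(b)-u(a)=n$.

For a compact set $C\subset E$, let $R_n[C]$ be the set of points $y$ such that $(x,y)\in R_n$ for some $x\in C$. This set is compact and contains $C$. Define $B_n=\{b\}$ and $B_{j-1}=R_n[B_j]$ for $j=n,\dots,1$. The set $C_0=\{a\}$ misses $B_0$. If a compact set $C_{j-1}$ misses $B_{j-1}$, then $R_n[C_{j-1}]$ misses $B_j$, and we let $C_j$ be a compact neighborhood of $R_n[C_{j-1}]$ that misses $B_j$.

For $j=1,\dots,n$, choose a continuous function $u_j:E\to[0,1]$ equal to 0 on $C_{j-1}$ and to 1 off $C_j$. Put $u=u_1+\cdots+u_n$. Then $u(a)=0$, $u(b)=n$, and $0\leq u\leq n$.

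Suppose that $(x,y)\in R_n$ and $u_j(x)\neq u_j(y)$. Then one of the two points lies in $C_j$, so both lie in $R_n[C_j]$. Hence $u_i(x)=u_i(y)=0$ for all $i\geq j+2$. Thus at most two terms of the sum differ at $x$ and $y$, and $|u(x)-u(y)|\leq2$. This gives the required inequality on $R_k$ for $k\leq n$. For $k>n$ it follows from $0\leq u\leq n$.
\end{proof}

The second lemma is a form of Forelli's lemma (see \cite[Chapter~II]{Gamelin}). We include the short proof.

\begin{lemma}\label{L:Forelli}
Let $E$ be compact and polynomially convex, let $y\in E$, and let $C\subset E$ be a compact set that is null for every representing measure on $E$ for $y$. Then for each $\ep>0$ there is $f\in P(E)$ with $\|f\|_E<1$, $\|f\|_C\leq1/2$, and $|f(y)|>1-\ep$.
\end{lemma}

\begin{proof}
The set $\mathscr M$ of representing measures for $y$ is weak-$*$ compact. The Hahn--Banach theorem gives, for each real-valued $u\in C(E)$,
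\[
\max_{\mu\in\mathscr M}\int u\,d\mu=\inf\{\re g(y):g\in P(E),\ \re g>u\text{ on }E\}.
\]
Let $u$ run through a sequence of continuous functions decreasing to the characteristic function of $C$. By Dini's theorem on $\mathscr M$, the left side tends to zero. So there is $g\in P(E)$ with $\re g>0$ on $E$, $\re g>1$ on $C$, and $\re g(y)<\ep$. Take $f=e^{-g}$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:4}]
If $R$ is induced by the parts for $P(K)$, then it is the union of the compact sets $\{(x,y)\in E\times E:\rho_K(x,y)\leq n\}$.

Conversely, suppose that $R$ is $\sigma$-compact. Take $\sU$ as in Lemma~\ref{L:relation}, and set $\sF=\{\tanh u:u\in\sU\}$. This family lies in the open unit ball of $C(E)=P(E)$. Since $\rho(\tanh s,\tanh t)=|s-t|$ for real $s$ and $t$, we have $\rho_\sF(x,y)<\infty$ exactly when $(x,y)\in R$. Apply Theorem~\ref{T:hull} with $\Sigma=\partial\Omega$.
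\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
The space $X$ is homeomorphic to a bounded subset of $\R^m$, so it has a compactification $\tX\subset\R^m$. Regard any such $\tX$ as a set $E\subset\R^N\subset\C^N$, and let $P$ be the dense copy of $X$ in $E$. Then $P(E)=C(E)$. The union of $P\times P$ and the diagonal of $E$ is a $\sigma$-compact equivalence relation on $E$.

Theorem~\ref{T:4}, applied with $\Omega$ a ball containing $E$, gives a set $K$ satisfying (i)--(iii) and $P(K)|E=C(E)$. Since $P$ is dense in $E$, restriction is an isometric isomorphism of $C(E)$ onto $P(K)|P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The space $X$ is separable, so it has a metrizable compactification of dimension $d$ \cite[Theorem~V.6]{HW}. Let $\tX$ be any such compactification. By the theorem of Nagata and Bowers (\cite{Bowers}; see also \cite[Theorem~1.1]{MZ}), every compact metrizable space of dimension $d$ embeds in a product of $d+1$ dendrites. Every dendrite embeds in the plane \cite[Chapter~X]{Nadler}. So $\tX$ is homeomorphic to a set $E\subset L_1\times\cdots\times L_N\subset\C^N$, where each $L_j$ is a planar dendrite.

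A planar dendrite has empty interior and connected complement, so $P(L_j)=C(L_j)$ by Lavrentiev's theorem. Hence $P(E)$ contains each $\bar z_j$, and $P(E)=C(E)$ by the Stone--Weierstrass theorem. The rest of the proof is the same as that of Theorem~\ref{T:1}.
\end{proof}

For manifolds, the existence of $d+1$ generators for $C(\tX)$ used in this proof is a theorem of Vodovoz and Zaidenberg~\cite{VZ}.

\begin{proof}[Proof of Theorem~\ref{T:3}]
Assume (a), and fix $x_0\in X$. Then $E\subset\h K$, and $X$ is the union of the compact sets $X_k=\{x\in\h K:\rho_K(x_0,x)\leq k\}$. Let $y\in E\bs X$, and let $\mu$ be a representing measure on $E$ for $y$. Since $\rho_K(x_0,y)=\infty$, there are functions $f_j$ in the open unit ball of $P(K)$ with $f_j(x_0)=0$ and $f_j(y)\to1$. They satisfy $|f_j|\leq\tanh k$ on $X_k$, so
\[
|f_j(y)|\leq\int|f_j|\,d\mu\leq1-(1-\tanh k)\,\mu(X_k).
\]
Thus $\mu(X_k)=0$ for every $k$, and (b) holds.

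Now assume (b). Write $X$ as the union of nonempty compact sets $X_1\subset X_2\subset\cdots$, and set
\[
\sF=\{f\in P(E):\|f\|_E<1\text{ and }\|f\|_{X_k}\leq\tanh k\text{ for all }k\}.
\]
Then $\rho_\sF\leq2k$ on $X_k\times X_k$. Let $x\in X_1$ and $y\in E\bs X$. Given $n$, Lemma~\ref{L:Forelli} provides $f\in P(E)$ with $\|f\|_E<1$, $\|f\|_{X_n}\leq1/2$, and $|f(y)|>1-1/n$. Since $1/2<\tanh1$, the function $(\tanh n)f$ belongs to $\sF$. Its modulus is at most $1/2$ at $x$ and at least $(1-1/n)\tanh n$ at $y$. Letting $n\to\infty$ gives $\rho_\sF(x,y)=\infty$.

So $X$ is an equivalence class of the relation $\rho_\sF<\infty$. Theorem~\ref{T:hull}, applied with $\Omega$ a ball containing $E$ and $\Sigma=\partial\Omega$, gives (a) and the additional properties of $K$.

Finally, suppose that $X$ is compact. Every point of $E=\h X$ then has a representing measure supported on $X$. Hence (b) holds if and only if $E=X$.
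\end{proof}

We close with some examples. The first shows that the dimensions in Theorems~\ref{T:1} and~\ref{T:2} cannot be lowered.

\begin{example}\label{E:sharp}
Let $d\geq1$, and suppose that a Gleason part for some $P(K)$, $K\subset\C^N$, is homeomorphic to the sphere $S^d\subset\R^{d+1}$. The implication (a)$\Rightarrow$(b) in Theorem~\ref{T:3} was proved without using $N\geq2$, so this part is polynomially convex. By a theorem of Browder, no homeomorphic copy of $S^d$ in $\C^d$ is polynomially convex (see \cite[Section~2.3]{Stout}). Hence $N\geq d+1$. This proves sharpness for all $m\geq2$ and all $d\geq1$.

For $m=1$ and for $d=0$, take $X$ to consist of two points. It is not homeomorphic to a part in $\C^1$, since the nontrivial parts for $P(K)$, $K\subset\C$, are open subsets of the plane.
\end{example}

\begin{example}
Whether a set is itself a part depends on more than its topology. The closed unit ball of $\C^2$ is a part, and so is every circle in $\R^2\subset\C^2$. On the other hand, a dense $\sigma$-compact subset $X$ of $\partial D\times\{0\}$ is a part if and only if it has length zero. Here $E=\oD\times\{0\}$. Harmonic measure represents each point of the open disc, and it dominates the restriction to the circle of every representing measure for that point. Points of the circle are represented only by point masses. So the assertion follows from Theorem~\ref{T:3}.
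\end{example}

\begin{example}
Apply Theorem~\ref{T:4} to $E=[0,1]\times\{0\}$ and the relation $x-y\in\Q$. We obtain a hull in $\C^2$ without analytic discs whose nontrivial parts are exactly the sets $((x+\Q)\cap[0,1])\times\{0\}$. Each of them is dense in $E$ and nowhere locally compact. By Vitali's argument, no Borel set meets every part in exactly one point.
\end{example}

\begin{example}\label{E:Cantor}
By \cite[Theorem~6.1]{Izzo2}, there is a Cantor set $\Sigma\subset\C^3$ whose $2$-polynomial hull contains the unit ball $\Omega$. This implies that each $z\in\Omega$ lies in the polynomial hull of $\Sigma\cap V$ for every analytic subvariety $V$ of $\C^3$ of pure codimension one through $z$. So \eqref{star} holds.

Choose $x\in\Omega\bs\Sigma$, and apply Theorem~\ref{T:hull} with $E=\{x\}$ and $\sF=\{0\}$ to obtain $K\subset\Sigma$. Let $K'$ be the largest perfect subset of $K$. By \cite[Lemma~4.2]{Izzo2}, we have $\h K\bs K\subset\h{K'}\bs K'$, so $x\in\h{K'}\bs K'$. Since $\rho_{K'}\geq\rho_K$ on $\h{K'}\times\h{K'}$, every point of $\h{K'}$ is a one-point part for $P(K')$. Thus there is a Cantor set in $\C^3$ whose hull is nontrivial and has no nontrivial Gleason parts. Such a set was previously known in $\C^4$ \cite[Theorem~7.2]{Izzo2}.
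\end{example}

\end{document}
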